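\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Necessary and sufficient conditions for polyharmonic inequalities with a general convolution kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the inequalities
$$
\pm \Delta^m u \geq \big(\Psi(|x|)*u^p\big)u^q \quad\mbox{ in }\R^N
$$
have a non-trivial non-negative classical solution. The answer covers all $N,m\geq 1$, all $p,q>0$ and every kernel in the class of Ghergu, Miyamoto and Moroz. If $p+q\neq 1$, their assumption on $\Psi$ at infinity is not needed. The criterion is an explicit integrability condition, except on the segment $p=N/(N-2m)$, $q\leq 1$. There it is the global solvability of an Emden--Fowler system, and we show that no condition of norm type can replace it. A reverse H\"older inequality gives the poly-superharmonic property for all exponents.
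\end{abstract}

\section{Introduction and the main results}

The subject of this paper is the solvability of
\begin{equation}\label{gen}
\pm \Delta^m u \geq (\Psi*u^p)u^q \quad\mbox{ in }\R^N
\end{equation}
for integers $N,m\geq1$ and exponents $p,q>0$. We write $(\Psi*u^p)(x)=\int_{\R^N}\Psi(|x-y|)u^p(y)dy$ and always assume that
\begin{equation}\label{K}
\Psi:(0,\infty)\to(0,\infty)\mbox{ is continuous and non-increasing},\qquad \Psi(|x|)\in L^1_{loc}(\R^N).
\end{equation}
As in Ghergu, Miyamoto and Moroz \cite{GMM}, a \emph{solution} is a function $0\leq u\in C^{2m}(\R^N)$ for which the inequality holds at every point and
\begin{equation}\label{int}
\int_{|y|>1}u^p(y)\Psi\Big(\frac{|y|}{2}\Big)dy<\infty .
\end{equation}
The kernels in \cite{GMM} are required in addition to satisfy
\begin{equation}\label{K2}
\lim_{r\to\infty}r^N\Psi(r)=\infty .
\end{equation}
Our main results need only
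\begin{equation}\label{H}
p+q>1\quad\mbox{ or }\quad \Psi(|x|)\notin L^1(\R^N),
\end{equation}
which follows from \eqref{K2} whatever $p$ and $q$ are. The two inequalities contained in \eqref{gen} are
\begin{equation}\label{minus}
-(-\Delta)^m u \geq (\Psi*u^p)u^q \quad\mbox{ in }\R^N
\end{equation}
and
\begin{equation}\label{plus}
(-\Delta)^m u \geq (\Psi*u^p)u^q \quad\mbox{ in }\R^N .
\end{equation}

We begin with \eqref{minus}. Under \eqref{K2}, non-trivial solutions are excluded in \cite[Theorem 1.1]{GMM} if $p+q\geq2$, or if $N>2m$ and $p\geq1$. These restrictions can be removed.

\begin{theorem}\label{T1}
Let $N,m\geq1$, $p,q>0$ and assume \eqref{H}. Then $u\equiv0$ is the only solution of \eqref{minus}.
\end{theorem}

We turn to \eqref{plus}. Its solutions were shown to be poly-superharmonic in \cite[Theorem 1.2]{GMM} when \eqref{K2} holds and $p\geq1$ or $p+q\geq2$. In that range, a recent Liouville theorem of D'Ambrosio \cite{DA} then rules out the dimensions $N\leq 2m$. For the biharmonic \emph{equation} with a Riesz kernel and $N>4$, superharmonicity for $p,q>0$ is due to Wang and Zhou, as reported in \cite[Section 1]{LYZ}. We prove the following.

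\begin{theorem}\label{T2}
Let $N,m\geq1$, $p,q>0$ and assume \eqref{H}. If $u\not\equiv0$ is a solution of \eqref{plus}, then $N>2m$, $p+q>1$ and
\begin{equation}\label{rep}
u(x)=c_{N,m}\int_{\R^N}\frac{(-\Delta)^mu(y)}{|x-y|^{N-2m}}dy\quad\mbox{ for all }x\in\R^N,
\end{equation}
where $c_{N,m}>0$. Moreover, $(-\Delta)^ju>0$ in $\R^N$ for all $0\leq j\leq m$.
\end{theorem}

To our knowledge, the existence question for \eqref{plus} has so far been answered only for $\Psi(r)=r^{-\alpha}$. This was done by Moroz and Van Schaftingen \cite{MV} for $m=1$, and in \cite[Theorem 1.4]{GMM} for $N>2m$, $p\geq1$, $q>1$. Ghergu, Liu, Miyamoto and Moroz \cite{GLMM} then treated all $p,q>0$ for the associated integral inequality. For general kernels, \cite[Theorem 1.3]{GMM} gives some sufficient conditions for non-existence. We also mention \cite{Yu}, on logarithmic kernels and a non-homogeneous fourth order operator, and \cite{JS}, on an integral criterion for the fractional Laplacian with a local nonlinearity.

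For $N>2m$ put
$$
\gamma=N-2m,\qquad p_*=\frac{N}{N-2m}.
$$
Our main result answers the question for every kernel satisfying \eqref{H}.

\begin{theorem}\label{T3}
Let $N,m\geq1$, $p,q>0$ and assume \eqref{H}. Then \eqref{plus} has a non-trivial solution if and only if $N>2m$, $p+q>p_*$ and the relevant one of the following conditions holds.
\begin{enumerate}
\item[\rm (i)] If $q>1$ or $p<p_*$:
\begin{equation}\label{E}
\int_1^\infty r^{N-1-\gamma\min\{p,q\}}\Lambda(r)\Psi(r)dr<\infty,
\end{equation}
where
$$
\Lambda(r)=\begin{cases} r^{N-\gamma\max\{p,q\}}&\mbox{ if }\max\{p,q\}<p_*,\\
\log r&\mbox{ if }\max\{p,q\}=p_*,\\ 1&\mbox{ if }\max\{p,q\}>p_*.\end{cases}
$$
\item[\rm (ii)] If $q\leq1$ and $p>p_*$:
\begin{equation}\label{L}
|x|^{2m}\Psi(|x|)\in L^{\frac{p}{1-q}}(\R^N\setminus B_1),
\end{equation}
where the space is $L^\infty$ for $q=1$.
\item[\rm (iii)] If $q\leq1$ and $p=p_*$: the system
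\begin{equation}\label{ode}
Y'=Z^p,\qquad Z'=a(t)YZ^q,\qquad\mbox{ with }\ a(t)=e^{(N-\gamma q)t}\Psi(e^t),
\end{equation}
has a positive solution on $[0,\infty)$, with $aY$ bounded in the case $q=1$.
\end{enumerate}
The solution of \eqref{plus} can then be taken positive, smooth and radial.
\end{theorem}

For example, let $p,q<p_*<p+q$ and $\Psi(r)=r^{\gamma(p+q)-2N}\log^{-\beta}r$ for large $r$. Then non-trivial solutions exist precisely when $\beta>1$, while the results of \cite{GMM} decide no case with $\beta>0$.

Condition (iii) is not an integral test. For $q<1$ the system \eqref{ode} is the Emden--Fowler type equation $\big((Y')^{(1-q)/p}\big)'=(1-q)aY$; see \cite{IR,KC} for the classical problem of continuing increasing solutions of such equations. The next result shows that (iii) reduces to \eqref{E} for regular kernels, and that no similar reduction is possible in general.

\begin{theorem}\label{T4}
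Let $N>2m$, $p=p_*$ and $0<q\leq1$.
\begin{enumerate}
\item[\rm (i)] If \eqref{E} holds, then \eqref{plus} has a non-trivial solution. The converse is true if $r^{N-\gamma q}\Psi(r)$ is monotone for large $r$.
\item[\rm (ii)] There are kernels $\Psi_1,\Psi_2$ satisfying \eqref{K} and \eqref{K2} such that \eqref{plus} has non-trivial solutions for $\Psi=\Psi_1$ and for $\Psi=\Psi_2$, but none for $\Psi=\Psi_1+\Psi_2$.
\end{enumerate}
\end{theorem}

By part (ii), solvability on this segment is not equivalent to the finiteness of any norm or quasi-norm of $\Psi$.

For Riesz kernels we find that the differential inequality has the same range of existence as the integral inequality in \cite[Theorem 1.1]{GLMM}.

\begin{corollary}\label{C}
Let $\Psi(r)=r^{-\alpha}$, $0<\alpha<N$, and $p,q>0$. Then \eqref{plus} has a non-trivial solution if and only if $N>2m$ and one of the following holds:
\begin{enumerate}
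\item[\rm (a)] $\min\{p,q\}>\frac{N-\alpha}{N-2m}$ and $p+q>\frac{2N-\alpha}{N-2m}$;
\item[\rm (b)] $p>p_*$, $q=1$ and $\alpha\geq2m$;
\item[\rm (c)] $p>p_*$ and $1-\frac{\alpha-2m}{N}p<q<1$.
\end{enumerate}
\end{corollary}

Finally we describe what happens without \eqref{H}. Then $p+q\le1$, and what matters is the sign in front of $\Delta^m$, as for the local equations in \cite{NNPY}.

\begin{theorem}\label{T5}
Let $N,m\geq1$, $p,q>0$ and $p+q\leq1$.
\begin{enumerate}
\item[\rm (i)] The only solution of $-\Delta^mu\geq(\Psi*u^p)u^q$ is $u\equiv0$.
\item[\rm (ii)] If $p+q<1$, then $\Delta^mu\geq(\Psi*u^p)u^q$ has a non-trivial solution if and only if
\begin{equation}\label{mom}
\int_{\R^N}|y|^{\frac{2mp}{1-p-q}}\Psi(|y|)dy<\infty .
\end{equation}
\item[\rm (iii)] If $p+q=1$, then $\Delta^mu\geq\eps(\Psi*u^p)u^q$ has a non-trivial solution for some $\eps>0$ if and only if $\Psi(r)=O(e^{-\delta r})$ as $r\to\infty$ for some $\delta>0$.
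\end{enumerate}
\end{theorem}

In particular, \eqref{H} cannot be omitted from Theorems \ref{T1}--\ref{T3}. We do not determine the optimal $\eps$ in (iii). This is the only case of \eqref{gen} that is left undecided, and it does not occur under \eqref{K2}.

Our approach has two parts. A reverse H\"older inequality for non-negative functions with $\Delta^mu$ of one sign replaces the convexity arguments which force $p\geq1$ or $p+q\geq2$ in \cite{GMM}. After that, we derive a system of differential inequalities for $\int_{B_r}u^p$ and $\int_{B_r}(-\Delta)^mu$, and we show that the resulting necessary conditions are sufficient by smoothing in the variable $\log r$. No doubling property of $\Psi$ is needed.

\section{Preliminaries}

Throughout, $s=p+q$, and $c,C$ are positive constants that may change from line to line. Radial functions are identified with their profiles. For a given continuous $u\geq0$ we write
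$$
A(x,r)=\fint_{B_r(x)}u .
$$
The first lemma is a form of Simon's absorption argument \cite{S}.

\begin{lemma}\label{labs}
Given $\lambda\geq2$ and $k\geq0$, there is $\eps=\eps(N,\lambda,k)>0$ with the following property. If $u\geq0$ is continuous in $\R^N$, $D\geq0$ and
$$
A(x,r)\leq\eps A(x,\lambda r)+D(R/r)^k\quad\mbox{ whenever }B_{2\lambda r}(x)\subset B_{2\lambda R}(x_0),
$$
then $A(x_0,R)\leq2D$.
\end{lemma}

\begin{proof}
Call $(x,r)$ admissible if $B_{2\lambda r}(x)\subset B_{2\lambda R}(x_0)$, and let $S<\infty$ be the supremum of $(r/R)^kA(x,r)$ over admissible pairs. For such a pair, cover $B_{\lambda r}(x)$ by $n=n(N,\lambda)$ balls $B_{r/2}(x_i)$ with $x_i\in B_{\lambda r}(x)$. Each $(x_i,r/2)$ is admissible, so
$$
A(x,\lambda r)\leq\sum_iA(x_i,r/2)\leq n2^k(R/r)^kS .
$$
Hence $S\leq\eps n2^kS+D$, and we take $\eps=2^{-k-1}/n$.
\end{proof}

\begin{lemma}\label{lrh}
Let $0\leq u\in C^{2m}(\R^N)$, suppose that $\Delta^mu$ does not change sign, and let $t>0$. There is $C=C(N,m,t)$ such that for all $x\in\R^N$ and $r>0$,
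\begin{equation}\label{mass}
\fint_{B_r(x)}|\Delta^mu|\leq Cr^{-2m}A(x,2r)
\end{equation}
and
\begin{equation}\label{rh}
A(x,r)\leq C\Big(\fint_{B_{4r}(x)}u^t\Big)^{1/t}.
\end{equation}
\end{lemma}

The passage to small $t$ in the proof is the known self-improvement of weak reverse H\"older inequalities, see \cite{IN}.

\begin{proof}
Take $0\leq\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_{3/2}$. Then
$$
\int_{B_{3/2}}|\Delta^mu|\leq\Big|\int\varphi\,\Delta^mu\Big|=\Big|\int u\,\Delta^m\varphi\Big|\leq C\int_{B_2}u ,
$$
and \eqref{mass} follows by translation and scaling.

Let $G$ be the standard fundamental solution of $(-\Delta)^m$, a multiple of $|x|^{2m-N}$ or of $|x|^{2m-N}\log|x|$. It belongs to $L^\sigma_{loc}(\R^N)$ for $\sigma=1+1/N$. Fix a radial non-increasing $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ near $0$. Then $(-\Delta)^m(\chi G)=\delta_0+h$ with $h\in C_c^\infty(B_{1/2})$, so
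\begin{equation}\label{par}
u=(\chi G)*(-\Delta)^mu-h*u .
\end{equation}
Young's convolution inequality gives
$$
\|u\|_{L^\sigma(B_1)}\leq C\int_{B_{3/2}}\big(|\Delta^mu|+u\big)\leq C\int_{B_2}u .
$$
After scaling, $(\fint_{B_r(x)}u^\sigma)^{1/\sigma}\leq CA(x,2r)$.

For $t\geq1$, \eqref{rh} follows from Jensen's inequality. For $t<1$, interpolation between $L^t$ and $L^\sigma$ yields, for every $\eps>0$,
$$
A(x,r)\leq\eps A(x,2r)+C_\eps\Big(\fint_{B_r(x)}u^t\Big)^{1/t}.
$$
If $B_{4r}(x)\subset B_{4R}(x_0)$, the last term is at most $C_\eps(4R/r)^{N/t}(\fint_{B_{4R}(x_0)}u^t)^{1/t}$. Lemma \ref{labs} with $\lambda=2$ and $k=N/t$ now gives \eqref{rh}.
\end{proof}

In the next three lemmas $N>2m$ and $g(x)=\min\{1,|x|^{-\gamma}\}$. We use the fact that a convolution of non-negative radial non-increasing functions is radial and non-increasing.

\begin{lemma}\label{lE}
If $s>p_*$, then \eqref{E} is equivalent to $\int_{\R^N}(\Psi*g^p)g^q<\infty$.
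\end{lemma}

\begin{proof}
The integral equals $\int\Psi(|x|)(g^p*g^q)(x)dx$, so we may assume $p\leq q$. We have $g^p*g^q\leq\int g^s<\infty$. Let $r=|x|\geq2$ and split the integral $\int g^p(x-y)g^q(y)dy$. The contribution of $B_{r/2}$ is comparable to $r^{-\gamma p}\Lambda(r)$. That of $B_{r/2}(x)$ is no larger, since $g^q(x-y)g^p(y)\leq g^p(x-y)g^q(y)$ for $|y|<r/2$. On the remaining set $|x-y|\geq|y|/3$, so it contributes at most $Cr^{N-\gamma s}\leq Cr^{-\gamma p}\Lambda(r)$. Thus $(g^p*g^q)(x)$ is comparable to $r^{-\gamma p}\Lambda(r)$.
\end{proof}

We call a continuous function $w:[0,\infty)\to(0,\infty)$ a \emph{barrier} if it is constant on $[0,1]$ and if, on $[1,\infty)$, $r^\gamma w$ is non-decreasing and $r^\kappa w$ is non-increasing for some $\kappa>0$.

\begin{lemma}\label{lbar}
Let $s>1$, let $w$ be a barrier and put $F=(\Psi*w^p)w^q$. If
\begin{equation}\label{bar}
\int_{B_r}F\leq Cr^\gamma w(r)\quad\mbox{ for all }r\geq1,
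\end{equation}
then \eqref{plus} has a positive smooth radial solution.
\end{lemma}

\begin{proof}
Since $w(r)\leq2^\gamma w(r+1)$, we have $F(0)\leq CF(x)$ for $x\in B_1$. So $F(0)<\infty$ by \eqref{bar}, and $F$ is bounded, radial and non-increasing. Let $f$ be the convolution of $F((|x|-1)_+)$ with a radial non-increasing mollifier supported in $B_1$. Then $f$ is smooth, bounded, radial and non-increasing, $f\geq F$, and $f(x)\leq F(x/2)$ for $|x|\geq4$. Hence \eqref{bar} also holds for $f$. Define
$$
v(x)=(G*f)(x)=C\int_0^\infty\rho^{-\gamma-1}\Big(\int_{B_\rho(x)}f\Big)d\rho
$$
and put $r=\max\{1,|x|\}$. On $B_{r/2}(x)$ we have $f\leq Cr^{-N}\int_{B_r}f\leq Cr^{-2m}w(r)$, by monotonicity if $|x|\ge1$ and by boundedness otherwise. For $\rho\geq r/2$ we have $B_\rho(x)\subset B_{3\rho}$. Therefore
$$
v(x)\leq Cr^{-2m}w(r)\int_0^{r/2}\rho^{2m-1}d\rho+C\int_{r/2}^\infty w(3\rho)\frac{d\rho}{\rho}\leq Cw(r)=Cw(|x|).
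$$
The function $v$ is positive and radial, and it is smooth because $(-\Delta)^mv=f$. Moreover $(-\Delta)^mv\geq F\geq c_0(\Psi*v^p)v^q$ for some $c_0>0$. Thus $u=c_0^{1/(s-1)}v$ satisfies \eqref{plus}. Condition \eqref{int} holds since $\int w^p(y)\Psi(|y|/2)dy\leq2^N(\Psi*w^p)(0)$.
\end{proof}

\begin{lemma}\label{lconv}
Let $w$ be a barrier, and let $\Phi,W$ be positive continuous functions on $[1,\infty)$ with
$$
\Psi(r)\leq C\Phi(r),\qquad\int_{B_r}w^p\leq CW(r)\quad\mbox{ for }r\geq1 .
$$
Suppose that $r^{N-\eta}\Phi$ is non-decreasing and $r^\eta\Phi W$ is non-increasing for some $\eta>0$. Then $\Psi*w^p$ is bounded, and $(\Psi*w^p)(x)\leq C\Phi(|x|)W(|x|)$ for $|x|\geq1$.
\end{lemma}

\begin{proof}
As $w$ is non-increasing, $w^p(\rho)\leq w^p(\rho/2)\leq C\rho^{-N}W(\rho)$ for $\rho\geq1$. Hence
$$
\Psi*w^p\leq(\Psi*w^p)(0)\leq C+C\int_1^\infty\Phi W\frac{d\rho}{\rho}<\infty,
$$
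and it remains to consider $r=|x|\geq2$. We have $\int_{B_r}\Psi\leq Cr^N\Phi(r)$, $\Psi(r/2)\leq C\Phi(r)$ and $\int_{B_{3r}}w^p\leq3^N\int_{B_r}w^p$. Splitting $\int\Psi(|y|)w^p(x-y)dy$ at $|y|=r/2$ and $|y|=2r$, we obtain
$$
\begin{aligned}
(\Psi*w^p)(x)&\leq w^p(r/2)\int_{B_r}\Psi+\Psi(r/2)\int_{B_{3r}}w^p+\int_{|y|>2r}\Psi(|y|)w^p(|y|/2)dy\\
&\leq C\Phi(r)W(r)+C\int_{2r}^\infty\Phi W\frac{d\rho}{\rho}\leq C\Phi(r)W(r).
\end{aligned}
$$
\end{proof}

The last lemma is an estimate of Keller--Osserman type.

\begin{lemma}\label{lko}
Let $\sigma>1$ and $\beta>0$. If $X,Y$ are positive $C^1$ functions with $Y'=X^\sigma$ and $X'\geq\beta Y$ on $[t,t+1]$, then $\beta Y(t)^{1-1/\sigma}\leq C(\sigma)$.
\end{lemma}

\begin{proof}
We have $(X^{\sigma+1})'\geq(\sigma+1)\beta YY'\geq\beta(Y^2)'$. So $Y'\geq\beta^\nu(Y^2-Y(t)^2)^\nu$ on $[t,t+1]$, where $\nu=\sigma/(\sigma+1)\in(1/2,1)$. Separation of variables gives
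$$
\beta^\nu Y(t)^{2\nu-1}\leq\int_1^\infty(\xi^2-1)^{-\nu}d\xi<\infty .
$$
The claim follows since $(2\nu-1)/\nu=1-1/\sigma$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

We start with bounds that are valid for both signs in \eqref{gen} and do not use \eqref{H}. The idea of passing to $u^{s/2}$ by the Cauchy--Schwarz inequality comes from \cite{MV} and \cite[Lemma 3.1]{GMM}. Here it is applied on cubes of bounded size.

\begin{lemma}\label{lgr}
Let $u\not\equiv0$ be a solution of \eqref{gen}.
\begin{enumerate}
\item[\rm (i)] If $s>1$, then $A(x,R)\leq CR^{-2m/(s-1)}$ for all $x\in\R^N$ and $R\geq1$.
\item[\rm (ii)] If $s<1$, then $A(0,R)\geq cR^{2m/(1-s)}$ for all large $R$.
\item[\rm (iii)] If $s=1$, then $A(0,R)\geq e^{cR}$ for all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the cube with centre $x$ and side $8r$. Divide it into $n^N$ congruent cubes $Q_i$, where $n=\lceil8r\rceil$. Their side $\ell$ satisfies $\min\{8r,1/2\}\leq\ell\leq1$. We keep only the interactions within each $Q_i$ and use the Cauchy--Schwarz inequality twice:
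$$
\begin{aligned}
\fint_Q(\Psi*u^p)u^q&\geq\Psi(\sqrt N)\frac{\ell^N}{n^N}\sum_i\fint_{Q_i}u^p\fint_{Q_i}u^q\\
&\geq\Psi(\sqrt N)\frac{\ell^N}{n^N}\sum_i\Big(\fint_{Q_i}u^{s/2}\Big)^2
\geq\Psi(\sqrt N)\ell^N\Big(\fint_Qu^{s/2}\Big)^2 .
\end{aligned}
$$
Since $B_{4r}(x)\subset Q\subset B_{4\sqrt Nr}(x)$, we may apply \eqref{mass} on the left and \eqref{rh} with $t=s/2$ on the right. With $\lambda=8\sqrt N$ this gives
\begin{equation}\label{key}
\min\{1,r^N\}A(x,r)^s\leq Cr^{-2m}A(x,\lambda r)\quad\mbox{ for all }x\in\R^N,\ r>0 .
\end{equation}

(i) Let $R\geq1$ and $r\leq R$. Then $r^{-2m}\max\{1,r^{-N}\}\leq R^{-2m}(R/r)^{N+2m}$. By \eqref{key} and Young's inequality,
$$
A(x,r)\leq\eps A(x,\lambda r)+C_\eps R^{-\frac{2m}{s-1}}(R/r)^{\frac{N+2m}{s-1}},
$$
and Lemma \ref{labs} applies.

(ii) By \eqref{key}, the function $P(R)=R^{-2m/(1-s)}A(0,R)$ satisfies $P(\lambda R)\geq c_0P(R)^s$ for $R\geq1$, with $c_0>0$. Choose $R_0\geq1$ with $A(0,R_0)>0$, and then $P_0>0$ with $P_0^{1-s}\leq c_0$ and $P\geq P_0$ on $[R_0,\lambda R_0]$. By induction, $P\geq P_0$ on $[R_0,\infty)$.

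(iii) The ball $B_{\lambda r}(x)$ is covered by at most $C(N)$ balls of radius $r$ centred in it. By \eqref{key} we can therefore fix $r$ so large that $A(0,r)>0$ and that for every $x$ there is $x'\in B_{\lambda r}(x)$ with $A(x',r)\geq2A(x,r)$. Iterating from $x=0$, we get $\int_{B_{(j\lambda+1)r}}u\geq2^j\int_{B_r}u$ for all $j\geq1$, which proves the claim.
\end{proof}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2} completed.}
Let $u\not\equiv0$ be a solution of \eqref{gen}. By \eqref{int}, $\Psi(R)\int_{B_R}u^p\leq(\Psi*u^p)(0)<\infty$. Together with \eqref{rh} this gives
\begin{equation}\label{dec}
\Psi(R)\leq CR^{-N}A(0,R/4)^{-p}\quad\mbox{ for large }R.
\end{equation}
If $s\leq1$, then \eqref{dec} and Lemma \ref{lgr} imply $\Psi(|x|)\in L^1(\R^N)$, contrary to \eqref{H}. Hence $s>1$, and $A(x,R)\to0$ as $R\to\infty$ for every $x$.

The function $f=(-\Delta)^mu$ has one sign, and $f\neq0$ wherever $u>0$. By \eqref{mass}, $\int_{B_R}|f|=o(R^{N-2m})$, which forces $N>2m$. So $G=c_{N,m}|x|^{-\gamma}$ with $c_{N,m}>0$, and \eqref{par} rescales to
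$$
u=\big(\chi(\cdot/R)G\big)*f-R^{-N}h(\cdot/R)*u .
$$
At a point $x$ the last term is bounded by $CA(x,R)$. Letting $R\to\infty$, we obtain $u=G*f$ by monotone convergence. (Representation formulae under such averaged decay go back to \cite{CDM}.)

If $u$ solves \eqref{minus}, then $f\leq0$ and so $u\leq0$. This contradiction proves Theorem \ref{T1}.

If $u$ solves \eqref{plus}, we have proved \eqref{rep}. It gives $u>0$, and then $f>0$. For $1\leq j<m$ we have $(-\Delta)^jG=c_j|x|^{-\gamma-2j}$ with $c_j>0$. By Fubini's theorem, $(-\Delta)^ju=c_j|x|^{-\gamma-2j}*f$ in the sense of distributions. Hence the continuous function $(-\Delta)^ju$ is at least $c_j(1+|x|)^{-\gamma-2j}\int_{B_1}f>0$. \qed

\section{Proof of Theorem \ref{T3}}

The right-hand sides in \eqref{ode} are positive, locally Lipschitz and non-decreasing in $(Y,Z)\in(0,\infty)^2$. So the usual comparison principle holds: a solution with positive initial data below those of a supersolution on $[0,\infty)$ stays below it, and is therefore global.

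\subsection*{Necessity}

Let $u\not\equiv0$ solve \eqref{plus}. By Theorem \ref{T2}, $N>2m$ and $s>1$, and
$$
M(r)=\int_{B_r}(-\Delta)^mu,\qquad U(r)=\int_{B_r}u^p
$$
are positive increasing $C^1$ functions of $r>0$. In particular,
\begin{equation}\label{fin}
\int_1^\infty\frac{M'}{M^\tau}dr+\int_1^\infty\frac{U'}{U^\tau}dr<\infty\quad\mbox{ for every }\tau>1 .
\end{equation}
As in \cite{GLMM}, the representation \eqref{rep} gives
\begin{equation}\label{low}
u\geq cr^{-\gamma}M(r)\quad\mbox{ in }B_{2r}.
\end{equation}
Also $\Psi*u^p\geq\Psi(2r)U(r)$ in $\overline B_r$. We integrate $u^p$ and \eqref{plus} over $\partial B_r$ and over $B_r$, and find for all $r>0$
\begin{align}
U'&\geq cr^{N-1-\gamma p}M^p,& M'&\geq cr^{N-1-\gamma q}\Psi(2r)UM^q,\label{sph}\\
U&\geq cr^{N-\gamma p}M^p,& (r^{-\gamma}M)^{1-q}&\geq cr^{2m}\Psi(2r)U.\label{ball}
\end{align}

For $|x|=r\geq1$, \eqref{low} also yields $(\Psi*u^p)(x)\geq\Psi(1)\int_{B_1(x)}u^p\geq c(r^{-\gamma}M)^p$. Hence $M'\geq cr^{N-1-\gamma s}M^s$, and \eqref{fin} shows that $s>p_*$.

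\medskip\noindent{\bf Case 1:} $q>1$. By \eqref{low}, $u\geq cg$ in $\R^N$, so $(\Psi*g^p)g^q$ is bounded in $B_1$. Using \eqref{low} again,
$$
M'(r)\geq cM(r)^q\int_{\partial B_r}(\Psi*g^p)g^q\quad\mbox{ for }r\geq1 .
$$
Now \eqref{fin} and Lemma \ref{lE} give \eqref{E}.

\medskip\noindent{\bf Case 2:} $q\leq1$ and $p<p_*$. Here $\max\{p,q\}<p_*$. From \eqref{sph} and \eqref{ball} we get $M'\geq cr^{2N-1-\gamma s}\Psi(2r)M^s$, and \eqref{fin} gives \eqref{E}.

\medskip\noindent{\bf Case 3:} $q\leq1$ and $p>p_*$. If $q=1$, the second inequality in \eqref{ball} and $U\geq U(1)$ give \eqref{L}. If $q<1$, we insert that inequality in the first one of \eqref{sph}:
$$
U'\geq cr^{N-1}\big(r^{2m}\Psi(2r)\big)^{\frac p{1-q}}U^{\frac p{1-q}} .
$$
As $p/(1-q)>1$, \eqref{L} follows from \eqref{fin}.

\medskip\noindent{\bf Case 4:} $q\leq1$ and $p=p_*$. By \eqref{sph}, the functions $\overline Y(t)=U(e^t/2)$ and $\overline Z(t)=M(e^t/2)$ satisfy
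$$
\overline Y'\geq c_1\overline Z^p,\qquad\overline Z'\geq c_2a\overline Y\,\overline Z^q
$$
with $c_1,c_2>0$. If $\tau^{s-1}=c_1c_2$, then $(\tau^p\overline Y/c_1,\tau\overline Z)$ is a supersolution of \eqref{ode}. The solution $(Y,Z)$ with the same values at $t=0$ is global and lies below it. If $q=1$, then $a\overline Y$ is bounded by \eqref{ball}, and so is $aY$.

\subsection*{Sufficiency}

Let $N>2m$ and $s>p_*$. By Lemma \ref{lbar} it is enough to find a barrier satisfying \eqref{bar}. If \eqref{E} holds, then $w=g$ is such a barrier by Lemma \ref{lE}. This is true in all three ranges of $(p,q)$, and it settles (i).

From now on $q\leq1$ and $p\geq p_*$. Put
$$
\theta=\frac{1-q}{p}\in[0,1),\qquad b=2m+N\theta\in(0,N),\qquad a(t)=e^{bt}\Psi(e^t).
$$
For $p=p_*$ we have $b=N-\gamma q$, so $a$ is the coefficient in \eqref{ode}. Since $\Psi$ is non-increasing,
\begin{equation}\label{back}
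a(t)\leq e^ba(\tau)\quad\mbox{ for }t-1\leq\tau\leq t .
\end{equation}
We shall smooth functions on $\R$ with the probability density $k(t)=\frac\mu2e^{-\mu|t|}$, where $\mu>0$ is small in terms of $N,m,p,q$ only. If $h\geq0$ and $k*h$ is finite, then
\begin{equation}\label{slow}
|(k*h)'|\leq\mu\,k*h .
\end{equation}
Barriers will be specified for $r\geq1$ and extended by a constant to $[0,1]$.

\medskip\noindent{\bf Case 1:} $p>p_*$ and \eqref{L} holds. For power kernels the barriers in this case are modelled on those of \cite{GLMM}. If $q=1$, take
$$
\Phi(r)=r^{-2m},\qquad w(r)=r^{-\kappa}\quad\mbox{ with }N/p<\kappa<\gamma .
$$
If $q<1$, then \eqref{L} says that $a\in L^{1/\theta}(0,\infty)$. So $\tilde a=k*(a{\bf 1}_{(-1,\infty)})$ belongs to $L^{1/\theta}(\R)$, and $a\leq C\tilde a$ on $[0,\infty)$ by \eqref{back}. Take
$$
\Phi(r)=r^{-b}\tilde a(\log r),\qquad w(r)=r^{-N/p}\tilde a(\log r)^{\frac1{1-q}} .
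$$
In both cases $\Psi\leq C\Phi$, $w\in L^p(\R^N)$ and $\Phi w^q=r^{-2m}w$. By \eqref{slow}, for small $\mu$ the values of $r\Phi'/\Phi$ and $rw'/w$ lie in compact subsets of $(-N,0)$ and $(-\gamma,0)$, respectively. Thus $w$ is a barrier and Lemma \ref{lconv} applies with $W=1$. It gives
$$
\int_{B_r}(\Psi*w^p)w^q\leq C+C\int_1^r\rho^{\gamma-1}w(\rho)d\rho\leq Cr^\gamma w(r),
$$
which is \eqref{bar}.

\medskip\noindent{\bf Case 2:} $p=p_*$ and \eqref{ode} has a solution $(Y_0,Z_0)$ as in (iii). This solution may vary too quickly to yield a barrier, so we modify it.

\medskip\noindent{\bf Step 1:} There is $K>0$ such that
\begin{equation}\label{KO}
a(t+1)Y_0(t)^{1-\theta}\leq K\quad\mbox{ for all }t\geq0 .
\end{equation}
For $q=1$ this follows from \eqref{back} and the boundedness of $aY_0$. For $q<1$ put $X=Z_0^{1-q}$. By \eqref{back}, on $[t,t+1]$ we have $Y_0'=X^{1/\theta}$ and $X'\geq(1-q)e^{-b}a(t+1)Y_0$. Lemma \ref{lko} gives \eqref{KO}.

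\medskip\noindent{\bf Step 2:} A slowly growing solution. Put $\delta=\mu/2$ and choose $0<\eps\leq e^{-b}$ with $p\eps K<\delta^{1+\theta}$. Let $(Y,Z)$ solve
$$
Y'=Z^p,\qquad Z'=\eps a(t+1)YZ^q,
$$
with $Y(0)=Y_0(0)$, $0<Z(0)\leq Z_0(0)$ and $Z(0)^p<\delta Y(0)$. Since $\eps a(t+1)\leq a(t)$, this solution is global and $Y\leq Y_0$. By \eqref{KO}, the quotient $Q=Z^p/Y$ satisfies
$$
\frac{Q'}Q=p\eps a(t+1)Y^{1-\theta}Q^{-\theta}-Q\leq p\eps KQ^{-\theta}-Q .
$$
The right-hand side is negative when $Q=\delta$, and $Q(0)<\delta$. Hence $Q<\delta$ throughout, that is,
\begin{equation}\label{Yslow}
0<Y'=Z^p\leq\frac\mu2Y\quad\mbox{ on }[0,\infty).
\end{equation}

\medskip\noindent{\bf Step 3:} Smoothing. Let $V(t)=a(t+1)Y(t)$ for $t\geq0$, so that $V\leq KY^\theta$. For $t<0$ put $V(t)=0$ and $Z(t)=Z(0)$. Define
$$
\widetilde V=k*V,\qquad\widetilde Z=\begin{cases}(k*Z^{1-q})^{\frac1{1-q}}&\mbox{ if }q<1,\\ \exp(k*\log Z)&\mbox{ if }q=1.\end{cases}
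$$
These convolutions converge by \eqref{Yslow}. Since $Z^{-q}Z'=\eps V$ for $t\ne0$, we have
\begin{equation}\label{Zt}
\widetilde Z'=\eps\widetilde V\widetilde Z^q .
\end{equation}
If $q<1$, then $\widetilde Z'/\widetilde Z\leq\mu/(1-q)$ by \eqref{slow}. If $q=1$, then $\widetilde Z'/\widetilde Z\leq\eps K\leq\mu$. So for small $\mu$ the function
$$
w(r)=r^{-\gamma}\widetilde Z(\log r)
$$
is a barrier. As $p>1-q$, Jensen's inequality gives $\widetilde Z^p\leq k*Z^p$. By \eqref{Yslow}, $Y(t+|\tau|)\leq e^{\mu|\tau|/2}Y(t)$, and hence
\begin{equation}\label{Zp}
\int_0^t\widetilde Z^p\leq\int_\R k(\tau)\Big(|\tau|Z(0)^p+Y(t+|\tau|)\Big)d\tau\leq CY(t)\quad\mbox{ for }t\geq0 .
\end{equation}
Next, \eqref{back} and \eqref{Yslow} give $a(t)Y(t)\leq CV(\tau)$ for $t\geq2$ and $t-2\leq\tau\leq t-1$. Therefore $aY\leq C\widetilde V$ on $[2,\infty)$, and by continuity and positivity also on $[0,\infty)$.

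\medskip\noindent{\bf Step 4:} Conclusion. Put
$$
\Phi(r)=r^{-b}\,\frac{\widetilde V(\log r)}{Y(\log r)},\qquad W(r)=Y(\log r).
$$
By Step 3, $\Psi\leq C\Phi$. Since $\gamma p=N$, \eqref{Zp} gives $\int_{B_r}w^p\leq CW(r)$. By \eqref{slow} and \eqref{Yslow},
$$
\frac{r\Phi'}{\Phi}\geq-b-\frac{3\mu}2>-N,\qquad\frac{r(\Phi W)'}{\Phi W}\leq-b+\mu<0
$$
for small $\mu$. So Lemma \ref{lconv} applies. With $b+\gamma q=N$ and \eqref{Zt} it yields
$$
\int_{B_r}(\Psi*w^p)w^q\leq C+C\int_0^{\log r}\widetilde V\widetilde Z^q\,dt\leq C\widetilde Z(\log r)=Cr^\gamma w(r).
$$
This is \eqref{bar}, and the proof is complete. \qed

\section{Proof of Theorem \ref{T4} and Corollary \ref{C}}

For $p=p_*$ and $q\leq1$, condition \eqref{E} reads $\int_0^\infty ta(t)dt<\infty$. Both parts of Theorem \ref{T4} rely on the following estimate.

\begin{lemma}\label{lode}
Let $p=p_*$ and let $(Y,Z)$ be a positive solution of \eqref{ode} on $[0,\infty)$. For $T>0$ put
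$$
\beta(T)=T^2Z(T)^{s-1}\min_{[2T,3T]}a .
$$
Then $\beta(T)\leq C(p)$ and $Z(3T)\geq(1+\beta(T))Z(T)$.
\end{lemma}

\begin{proof}
Let $Y_1(t)=Y(Tt)/(TZ(T)^p)$ and $X(t)=Z(Tt)/Z(T)$. Then $Y_1'=X^p$ and $X\geq1$ on $[1,3]$. On $[2,3]$ we therefore have $Y_1\geq1$ and $X'\geq\beta(T)Y_1$. Since $p>1$, Lemma \ref{lko} gives the first claim. Integration over $[2,3]$ gives the second.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.}
(i) The sufficiency of \eqref{E} was shown in Section 4. Conversely, if \eqref{plus} has a non-trivial solution, then Theorem \ref{T3} provides a global positive solution of \eqref{ode}. By Lemma \ref{lode},
$$
Z(T)^{1-s}-Z(3T)^{1-s}\geq Z(T)^{1-s}\big(1-(1+\beta(T))^{1-s}\big)\geq cT^2\min_{[2T,3T]}a ,
$$
where the last step uses the boundedness of $\beta$. Summing over $T=3^n$ we get
$$
\sum_{n\geq0}9^n\min_{[2\cdot3^n,3^{n+1}]}a<\infty .
$$
If $a$ is eventually monotone, it must then be eventually non-increasing. So $\sum9^na(3^{n+1})<\infty$, which gives $\int_0^\infty ta(t)dt<\infty$.

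\medskip
(ii) Let $b=N-\gamma q$. Suppose $a$ is positive and locally Lipschitz on $[0,\infty)$, with
\begin{equation}\label{adm}
a'\leq ba\ \mbox{ a.e.},\qquad e^{\gamma qt}a(t)\to\infty\ \mbox{ as }t\to\infty .
\end{equation}
Then $\Psi(r)=r^{-b}a(\log r)$ for $r\geq1$, extended by $a(0)$ for $r<1$, satisfies \eqref{K} and \eqref{K2}. We construct two such functions $a_1,a_2$ and let $\Psi_1,\Psi_2$ be the corresponding kernels.

\medskip\noindent{\bf Step 1:} The kernel $\Psi_1$. Fix $\delta>0$ with $2\delta\leq b$ and $(p+1)\delta<\gamma q$. For $n\geq1$ define recursively
$$
D_n=\exp\Big(2n+\delta\sum_{1\le j<n}L_j\Big),\qquad L_n=D_n^p .
$$
Choose $T_n\geq L_nD_{n+1}^p$ with $T_{n+1}>T_n+L_n$. Let $I_n=[T_n,T_n+L_n]$ and $E=\{0\}\cup\bigcup_nI_n$, and put
$$
\omega(t)=e^{-\delta\,{\rm dist}(t,E)},\quad Z(t)=\exp\Big(\delta\int_0^t\omega\Big),\quad Y(t)=1+\int_0^tZ^p,\quad a_1=\frac{\delta\omega Z^{1-q}}{Y}.
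$$
Then $(\log a_1)'\leq2\delta$ a.e. Since $\omega\geq e^{-\delta t}$ and $1\leq Z\leq e^{\delta t}$, we also have $a_1\geq\delta(1+t)^{-1}e^{-(p+1)\delta t}$. So $a_1$ satisfies \eqref{adm}. By construction $(Y,Z)$ solves \eqref{ode} with $a=a_1$, and $a_1Y\leq\delta$ if $q=1$. By Theorem \ref{T3}, \eqref{plus} has a non-trivial solution for $\Psi_1$.

Each component of $[0,\infty)\setminus E$ contributes at most $2$ to $\delta\int\omega$. Hence $Z(T_n)\leq D_n$ and $Z(T_n+L_n)\leq D_{n+1}$. On $I_n$ this gives
$$
Y\leq1+T_nD_n^p+L_nD_{n+1}^p\leq3T_nL_n ,
$$
so that $\int_{I_n}ta_1(t)dt\geq\delta/3$. Therefore $H(T)=\int_0^Tta_1(t)dt\to\infty$ as $T\to\infty$.

\medskip\noindent{\bf Step 2:} The kernel $\Psi_2$. Choose $S_n\geq1$ with $H(S_n)^{s-1}\geq4^n$, so that $S_n\to\infty$, and put
$$
a_2(t)=\sum_{n\geq1}2^{-n}S_n^{-2}e^{-t/S_n}.
$$
This function is decreasing and satisfies \eqref{adm}, and $\int_0^\infty ta_2(t)dt=1$. By part (i), \eqref{plus} has a non-trivial solution for $\Psi_2$.

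\medskip\noindent{\bf Step 3:} The sum. Suppose $(Y,Z)$ is any positive solution of \eqref{ode} on $[0,\infty)$ with $a=a_1+a_2$. Then $Y(t)\geq Z(0)^pt$, and so $Z(T)\geq Z(0)^sH(T)$. It follows that
$$
\beta(S_n)\geq e^{-3}2^{-n}Z(S_n)^{s-1}\geq c2^n ,
$$
contrary to Lemma \ref{lode}. By Theorem \ref{T3}, \eqref{plus} has only the trivial solution for $\Psi_1+\Psi_2$. \qed

\bigskip\noindent{\bf Proof of Corollary \ref{C}.}
For $\Psi(r)=r^{-\alpha}$, condition \eqref{E} is equivalent to (a), and it implies $s>p_*$. For $q\leq1$ and $p>p_*$, condition \eqref{L} holds exactly when (b) or (c) does. The result follows from Theorem \ref{T3}, Theorem \ref{T4}(i) and the sufficiency of \eqref{E} in all ranges. \qed

\section{Proof of Theorem \ref{T5}}

(i) The spherical mean $\bar u$ of a solution satisfies $\Delta^m\bar u\leq0$. Integrating this $2m$ times in $r$ gives $\bar u(r)\leq C(1+r^{2m-2})$, so $A(0,R)=O(R^{2m-2})$. By parts (ii) and (iii) of Lemma \ref{lgr}, $u\equiv0$.

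\medskip
(ii) Put $\beta=2m/(1-s)>2m$. If $u\not\equiv0$ is a solution, then Lemma \ref{lgr}(ii) and \eqref{rh} give $R_0>0$ such that $\int_{B_R}u^p\geq cR^{N+\beta p}$ for $R\geq R_0$. Thus
$$
\int_{B_R}u^p\geq c\int_{B_R\setminus B_{R_0}}|y|^{\beta p}dy\quad\mbox{ for all }0<R\leq\infty .
$$
The superlevel sets of $\Psi(|y|)$ are balls of this form. Integrating over the levels, we find
$$
c\int_{|y|>R_0}|y|^{\beta p}\Psi(|y|)dy\leq(\Psi*u^p)(0)<\infty ,
$$
which proves \eqref{mom}.

Conversely, assume \eqref{mom} and let $v(x)=|x|^{2m}+|x|^\beta$. Then $v\in C^{2m}(\R^N)$ satisfies \eqref{int}, and $\Delta^mv\geq c(1+|x|)^{\beta-2m}=c(1+|x|)^{\beta s}$. Since $v(x-y)\leq2(1+|x|)^\beta(1+|y|)^\beta$, we also have $(\Psi*v^p)v^q\leq C(1+|x|)^{\beta s}$. As $s<1$, a large multiple of $v$ is a solution.

\medskip
(iii) If there is a non-trivial solution, then $\Psi$ decays exponentially by \eqref{dec} and Lemma \ref{lgr}(iii), applied with the kernel $\eps\Psi$. Conversely, let $\Psi(r)=O(e^{-\delta r})$ and $0<\tau<\delta/(2p)$. The function $u=e^{\tau x_1}$ satisfies \eqref{int}, $\Delta^mu=\tau^{2m}u$ and $(\Psi*u^p)u^q=Cu$. So it is a solution for $\eps\leq\tau^{2m}/C$. \qed

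\end{document}
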